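\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{mathtools}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor={black},citecolor={red}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{classconj}[theorem]{Classification Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\K}{\mathsf{k}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\textup{id}}
\newcommand{\gr}{\textup{gr}}

\begin{document}

\title[Unital aligned shift equivalence without Morita theory]{Unital aligned shift equivalence and graded isomorphism of Leavitt path algebras without Morita theory}
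\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brix, Dor-On, Hazrat and Ruiz that a unitally aligned module shift equivalence between finite graphs with no sinks lifts to a graded isomorphism of their Leavitt path algebras.
We write down a graded homomorphism in each direction, and read off from the alignment condition that both composites are inner automorphisms.
The construction uses only the defining relations of the algebras, and it gives formulas for the isomorphism and its inverse.
\end{abstract}

\maketitle

\section{Introduction}

Williams \cite{Williams} showed that two subshifts of finite type are conjugate exactly when their adjacency matrices $A$ and $B$ are strong shift equivalent, that is, joined by finitely many moves which replace a product $RS$ of non-negative integral matrices by $SR$.
He also considered shift equivalence, which asks for a lag $m\geq 1$ and a single pair $(R,S)$ of non-negative integral matrices with
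\begin{equation}\label{eq:SE}
RS=A^m,\qquad SR=B^m,\qquad AR=RB,\qquad BS=SA.
\end{equation}
By work of Kim and Roush \cite{KR}, the second relation is strictly weaker than the first.

Both relations are visible in the Leavitt path algebra $L_\K(E)$ of a graph $E$ over a field $\K$.
For finite graphs with no sinks, the ordered $\Zz[x,x^{-1}]$-module $K_0^\gr(L_\K(E))$ records precisely the shift equivalence class of the adjacency matrix \cite{HazratDyn,AP}.
Hazrat \cite{Hazrat} proposed that, together with its order unit, it determines the graded algebra.

\begin{classconj}
If some order isomorphism of $\Zz[x,x^{-1}]$-modules from $K_0^\gr(L_\K(E))$ to $K_0^\gr(L_\K(F))$ takes $[L_\K(E)]$ to $[L_\K(F)]$, then $L_\K(E)$ and $L_\K(F)$ are graded isomorphic.
\end{classconj}

Arnone \cite{Arnone} and Va\v{s} \cite{Vas} proved that such a map lifts to a graded homomorphism.
However, Bilich and Dor-On \cite{BD} recently disproved the conjecture, so a further hypothesis is needed to obtain an invertible lift.
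For essential graphs, Ara and Pardo \cite{AP} showed that it suffices for the map to come from a strong shift equivalence.
Brix, Dor-On, Hazrat and Ruiz \cite[Corollary 5.7]{BDHR} extended this to maps that come from an \emph{aligned module shift equivalence} between finite graphs with no sinks.

Their proof, which is the only one we know of, has several layers.
It starts from the bridging bimodule of Abrams, Ruiz and Tomforde \cite[Theorem 4.11]{ART}, and invokes the main theorem of that paper \cite[Theorem 6.7]{ART}, by which alignment makes this bimodule a graded Morita equivalence (see \cite{CH} for a sketch).
An equality of classes in $K_0^\gr$ is then turned into an isomorphism of graded modules, which rests on cancellation \cite[Corollary 5.8]{AHLS}.
Finally, the equivalence is lifted to a ring isomorphism \cite[Proposition 3.1]{BDHR}, and this is replaced by an algebra isomorphism \cite[Lemma 5.6]{BDHR}.

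In this note, we prove the same theorem without these results.
Counting paths produces elements $u_g\in L_\K(F)$ and $w_h\in L_\K(E)$, indexed by the edges of $R$ and $S$, and these give explicit graded algebra homomorphisms $\varphi\colon L_\K(E)\to L_\K(F)$ and $\psi\colon L_\K(F)\to L_\K(E)$.
The algebra $L_\K(E)$ now contains two families indexed by the edges $gh$ of $RS$: the products $\psi(u_g)w_h$, and the linear combinations of paths which implement $RS=A^m$.
These families differ by an invertible element $z$, and the alignment condition gives $\psi\varphi(a)=zaz^{-1}$.
By symmetry $\varphi\psi$ is inner as well, so $\varphi$ is an isomorphism.

Several of the ingredients have precedents.
Building homomorphisms out of bijections between sets of paths is Arnone's method \cite{Arnone}.
Our formula for $\varphi$ is a linear version of his construction, and can be viewed as the left action on the bridging bimodule written in coordinates.
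The idea that alignment trivializes a composite appears for bimodules in \cite{ART}, which builds on the C*-algebraic work \cite{Eryuzlu,MS,CDE}.
The element $z$ is modelled on the unitary with which Cuntz \cite{Cuntz} compares two families of isometries.
Our contribution is to carry out the whole argument inside the two algebras, where invertibility takes a single computation.
What makes this possible is that the elements $w_h$ may be taken in degree $m$, so that $\psi$ exists even though $S$ need not preserve the order unit.

Section \ref{sec:basics} fixes notation.
Section \ref{sec:lifting} constructs the homomorphisms, and Section \ref{sec:aligned} recalls the alignment condition and proves the theorem.

\section{Basic definitions}\label{sec:basics}

Throughout, $\K$ is a field, and $E$ and $F$ are finite graphs with no sinks whose adjacency matrices are $A$ and $B$.
Vectors are rows, and $\one$ is a row of ones of the appropriate length.

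\subsection{Edge sets}
An \emph{edge set} from a finite set $V$ to a finite set $W$ is a finite set $I$ with maps $s\colon I\to V$ and $r\colon I\to W$.
Its matrix counts the elements with given source and range.
If $J$ is an edge set starting at $W$, then $IJ\coloneqq\{ij : r(i)=s(j)\}$ is an edge set whose matrix is the product of those of $I$ and $J$.
In particular, the set $E^n$ of paths of length $n$ has matrix $A^n$.

The vector space $\K I$ with basis $I$ is a bimodule over $\K V=\bigoplus_V\K$ and $\K W=\bigoplus_W\K$, with $v\cdot i\cdot v'=\delta_{v,s(i)}\delta_{r(i),v'}\,i$.
We identify $\K I\otimes_{\K W}\K J$ with $\K(IJ)$.
For a bimodule map $\theta$ between two such spaces, $\theta[i,j]\in\K$ denotes the coefficient of $i$ in $\theta(j)$.
It vanishes unless $i$ and $j$ have the same source and the same range.

\subsection{Leavitt path algebras}
The algebra $L_\K(E)$ is the universal unital $\K$-algebra generated by orthogonal idempotents $v\in E^0$ with sum $1$, and elements $e,e^*$ for $e\in E^1$, such that
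\begin{equation}\label{eq:CK}
e=s(e)\,e\,r(e),\qquad e^*=r(e)\,e^*s(e),\qquad e^*e'=\delta_{e,e'}\,r(e),\qquad \sum_{e\in E^1}ee^*=1.
\end{equation}
Multiplying the last relation by $v$ gives $v=\sum_{s(e)=v}ee^*$, so for finite graphs with no sinks this is the usual definition \cite{AAS}.
The grading places $v$, $e$ and $e^*$ in degrees $0$, $1$ and $-1$.
We put $v^*=v$ and $(e_1\cdots e_n)^*=e_n^*\cdots e_1^*$.
Induction on $n$ gives
\begin{equation}\label{eq:paths}
\alpha^*\beta=\delta_{\alpha,\beta}\,r(\alpha)\quad(\alpha,\beta\in E^n),\qquad \sum_{\alpha\in E^n}\alpha\alpha^*=1.
\end{equation}

\subsection{The dimension triple and graded K-theory}
The dimension group $G_A$ is the inductive limit of $\Zz^{E^0}$ under right multiplication by $A$.
Its elements are classes $[a,n]=[aA,n+1]$, and it carries the positive cone $\{[a,n]:a\geq0\}$, the automorphism $x[a,n]=[aA,n]$, and the order unit $[\one,0]$.
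A shift equivalence \eqref{eq:SE} induces maps $R_*\colon G_A\to G_B$ and $S_*\colon G_B\to G_A$ by $R_*[a,n]=[aR,n]$ and $S_*[b,n]=[bS,n]$.
Both composites equal $x^m$, so $R_*^{-1}=x^{-m}S_*$.
We call $R$ \emph{unital} if $R_*$ preserves the order unit, that is, if
\begin{equation}\label{eq:unital}
\one RB^l=\one B^l\quad\text{for some } l\geq 0.
\end{equation}

As in \cite{BDHR}, we identify the $\Zz[x,x^{-1}]$-modules $K_0^\gr(L_\K(E))$ and $G_A$ through the isomorphism of \cite{HazratDyn}, which sends the generator $[vL_\K(E)]$ to $[\epsilon_v,0]$, where $\epsilon_v$ is the standard basis vector at $v$.
This identification serves only to say which map an isomorphism induces.

\section{Frames and graded homomorphisms}\label{sec:lifting}

We work with families that satisfy the relations \eqref{eq:paths} but need not consist of paths.

\begin{definition}
Let $I$ be an edge set with ranges in $F^0$.
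A \emph{frame} of degree $d$ in $L_\K(F)$, indexed by $I$, is a family $u_i\in L_\K(F)_d\,r(i)$ together with a dual family $u_i^\dagger\in r(i)L_\K(F)_{-d}$ such that
\[
u_i^\dagger u_j=\delta_{i,j}\,r(i),\qquad \sum_{i\in I}u_iu_i^\dagger=1.
\]
\end{definition}

The dagger is only a label and does not refer to an involution.
By the second relation, an element $a$ is determined by the products $au_i$.
Frames are preserved by changes of basis and by products, in the following sense.

\begin{lemma}\label{lem:rules}
Let $(u_i)_{i\in I}$ be a frame of degree $d$ in $L_\K(F)$.
\begin{enumerate}[\upshape(1)]
\item If $\theta\colon\K J\to\K I$ is a bimodule isomorphism, then the elements $y_j=\sum_i\theta[i,j]\,u_i$, with duals $y_j^\dagger=\sum_i\theta^{-1}[j,i]\,u_i^\dagger$, form a frame of degree $d$ indexed by $J$.
\item Let $\psi\colon L_\K(F)\to L_\K(E)$ be a unital graded homomorphism, let $J$ be an edge set from $F^0$ to $E^0$, and let $(w_j)_{j\in J}$ be a frame of degree $d'$ in $L_\K(E)$ with $\psi(s(j))w_j=w_j$.
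Then the elements $\psi(u_i)w_j$, with duals $w_j^\dagger\psi(u_i^\dagger)$, form a frame of degree $d+d'$ indexed by $IJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only indices with $r(i)=r(j)$ contribute to $y_j$ and $y_j^\dagger$.
Thus $y_j=y_jr(j)$ and $y_j^\dagger=r(j)y_j^\dagger$, and
\[
y_j^\dagger y_{j'}=(\theta^{-1}\theta)[j,j']\,r(j)=\delta_{j,j'}\,r(j),\qquad
\sum_jy_jy_j^\dagger=\sum_{i,i'}(\theta\theta^{-1})[i,i']\,u_iu_{i'}^\dagger=1.
\]

(2) For $ij,i'j'\in IJ$ we have $w_j^\dagger\psi(u_i^\dagger u_{i'})w_{j'}=\delta_{i,i'}\,w_j^\dagger w_{j'}=\delta_{i,i'}\delta_{j,j'}\,r(j)$.
Since $\psi(u_i)w_j=0$ when $r(i)\neq s(j)$, the sum of $\psi(u_i)w_jw_j^\dagger\psi(u_i^\dagger)$ over $IJ$ equals the sum over $I\times J$, which is $\sum_i\psi(u_iu_i^\dagger)=1$.
\end{proof}

For the rest of this section, $G^1$ is an edge set from $E^0$ to $F^0$ with matrix $R$.

\begin{lemma}\label{lem:exist}
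If $\one RB^l=\one B^{l+d}$ for some $l,d\geq0$, then $L_\K(F)$ has a frame of degree $d$ indexed by $G^1$.
\end{lemma}

\begin{proof}
The hypothesis says that $G^1F^l$ and $F^{l+d}$ have equally many elements with any given range.
Choose a range-preserving bijection $\pi\colon G^1F^l\to F^{l+d}$, and put
\[
u_g=\sum_\alpha\pi(g\alpha)\,\alpha^*,\qquad u_g^\dagger=\sum_\alpha\alpha\,\pi(g\alpha)^*,
\]
where $\alpha$ runs over the paths of length $l$ starting at $r(g)$.
By \eqref{eq:paths}, we get $u_g^\dagger u_{g'}=\delta_{g,g'}\sum_\alpha\alpha\alpha^*=\delta_{g,g'}\,r(g)$ and $\sum_gu_gu_g^\dagger=\sum_{g\alpha}\pi(g\alpha)\pi(g\alpha)^*=1$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\sigma\colon\K(E^1G^1)\to\K(G^1F^1)$ be a bimodule isomorphism, and let $(u_g)_{g\in G^1}$ be a frame in $L_\K(F)$ of any degree $d$.
Then there is a unital graded $\K$-algebra homomorphism $\varphi\colon L_\K(E)\to L_\K(F)$ such that
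\begin{equation}\label{eq:lift}
\varphi(v)u_g=\delta_{v,s(g)}\,u_g,\qquad
\varphi(e)u_g=\sum_{g'f}\sigma[g'f,eg]\,u_{g'}f
\end{equation}
for all $v\in E^0$ and $g\in G^1$, and all $e\in E^1$ with $r(e)=s(g)$.
If $d=0$, then $K_0^\gr(\varphi)=R_*$.
\end{proposition}

\begin{proof}
The edges of $F$ form a frame of degree $1$.
By Lemma \ref{lem:rules}(2) for the identity map of $L_\K(F)$, the elements $u_gf$ form a frame of degree $d+1$.
By Lemma \ref{lem:rules}(1), so do the elements $y_{eg}\coloneqq\sum_{g'f}\sigma[g'f,eg]\,u_{g'}f$.
Define elements of degrees $0$, $1$ and $-1$ by
\[
\varphi(v)=\sum_{s(g)=v}u_gu_g^\dagger,\qquad
\varphi(e)=\sum_{s(g)=r(e)}y_{eg}u_g^\dagger,\qquad
\varphi(e^*)=\sum_{s(g)=r(e)}u_gy_{eg}^\dagger.
\]
The frame relations give \eqref{eq:lift} and $u_g^\dagger\varphi(v)=\delta_{v,s(g)}\,u_g^\dagger$, and show that the $\varphi(v)$ are orthogonal idempotents with sum $1$.
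Only indices $g'f$ with $s(g')=s(e)$ contribute to $y_{eg}$ and $y_{eg}^\dagger$, so $\varphi(s(e))y_{eg}=y_{eg}$ and $y_{eg}^\dagger\varphi(s(e))=y_{eg}^\dagger$.
The first two relations in \eqref{eq:CK} follow.
For the other two,
\[
\varphi(e^*)\varphi(e')=\delta_{e,e'}\sum_{s(g)=r(e)}u_gu_g^\dagger=\delta_{e,e'}\,\varphi(r(e)),\qquad
\sum_e\varphi(e)\varphi(e^*)=\sum_{eg}y_{eg}y_{eg}^\dagger=1.
\]
Hence $\varphi$ extends to a unital graded $\K$-algebra homomorphism.

If $d=0$, then left multiplication by $u_g$ is a graded isomorphism $r(g)L_\K(F)\to u_gu_g^\dagger L_\K(F)$, whose inverse is left multiplication by $u_g^\dagger$.
So $K_0^\gr(\varphi)$ sends the generator $[vL_\K(E)]$ to $[\varphi(v)L_\K(F)]=\sum_{s(g)=v}[r(g)L_\K(F)]$, as does $R_*$.
\end{proof}

\section{Unital aligned module shift equivalence}\label{sec:aligned}

We recall the hypothesis of the theorem from \cite[Section 5]{BDHR}.
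The rebracketing maps that appear there are identity maps under our identification of tensor products with spaces of paths.

\begin{definition}\label{def:aligned}
Let $G^1$ be an edge set from $E^0$ to $F^0$ with matrix $R$, let $H^1$ be an edge set from $F^0$ to $E^0$ with matrix $S$, and let $m\geq1$.
The graphs $E$ and $F$ are \emph{aligned module shift equivalent} via $(R,S)$, with lag $m$, if there are bimodule isomorphisms
\begin{align*}
\omega_E&\colon\K(G^1H^1)\to\K E^m, & \sigma_G&\colon\K(E^1G^1)\to\K(G^1F^1),\\
\omega_F&\colon\K(H^1G^1)\to\K F^m, & \sigma_H&\colon\K(F^1H^1)\to\K(H^1E^1),
\end{align*}
which satisfy the \emph{associator relations}
\begin{align}
\id\otimes\omega_E&=(\omega_E\otimes\id)(\id\otimes\sigma_H)(\sigma_G\otimes\id)\colon\ \K(E^1G^1H^1)\to\K E^{m+1},\label{eq:alignE}\\
\id\otimes\omega_F&=(\omega_F\otimes\id)(\id\otimes\sigma_G)(\sigma_H\otimes\id)\colon\ \K(F^1H^1G^1)\to\K F^{m+1}.\label{eq:alignF}
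\end{align}
They are \emph{unitally aligned module shift equivalent} if, in addition, $R$ or $S$ is unital.
\end{definition}

Comparing dimensions for each source and range in the four isomorphisms gives the equations \eqref{eq:SE}.
We can now prove \cite[Corollary 5.7]{BDHR}.

\begin{theorem}[Brix, Dor-On, Hazrat and Ruiz]\label{thm:main}
Let $\K$ be a field, and let $E$ and $F$ be finite graphs with no sinks which are unitally aligned module shift equivalent via $(R,S)$, with lag $m$.
Then there is a graded $\K$-algebra isomorphism $\varphi\colon L_\K(E)\to L_\K(F)$ which induces $(R,S)$ on dimension triples.
Precisely, if $R$ is the unital matrix, then
\[
K_0^\gr(\varphi)=R_*\qquad\text{and}\qquad K_0^\gr(\varphi^{-1})=x^{-m}S_*,
\]
and if $S$ is the unital matrix, then the same holds with $(\varphi,R)$ and $(\varphi^{-1},S)$ interchanged.
\end{theorem}

\begin{proof}
Definition \ref{def:aligned} is symmetric, so we may assume that $R$ is unital.
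By \eqref{eq:unital} and \eqref{eq:SE}, for some $l\geq0$ we have
\[
\one RB^l=\one B^l\qquad\text{and}\qquad \one SA^l=\one B^lS=\one RB^lS=\one A^{l+m}.
\]
Lemma \ref{lem:exist} therefore gives a frame $(u_g)_{g\in G^1}$ of degree $0$ in $L_\K(F)$, and a frame $(w_h)_{h\in H^1}$ of degree $m$ in $L_\K(E)$.
Applying Proposition \ref{prop:lift} to $(\sigma_G,u)$ and to $(\sigma_H,w)$, we obtain unital graded $\K$-algebra homomorphisms
\[
\varphi\colon L_\K(E)\to L_\K(F),\qquad \psi\colon L_\K(F)\to L_\K(E),
\]
with $K_0^\gr(\varphi)=R_*$.
We claim that $\psi\varphi$ is an inner automorphism.

For $i=gh\in G^1H^1$, let $t_i\coloneqq\psi(u_g)w_h$, and let $p_i$ be the linear combination of paths $\omega_E(i)$, viewed in $L_\K(E)$.
By Lemma \ref{lem:rules}, both $(t_i)$ and $(p_i)$ are frames of degree $m$.
Hence
\[
z\coloneqq\sum_it_ip_i^\dagger
\]
is invertible, with inverse $\sum_ip_it_i^\dagger$, and $zp_i=t_i$ for all $i$.
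We show that the endomorphism $\rho(a)\coloneqq z^{-1}\psi\varphi(a)z$ of $L_\K(E)$ fixes every generator.

For a vertex $v$, equation \eqref{eq:lift} gives $\psi\varphi(v)t_i=\delta_{v,s(i)}\,t_i$.
Thus $\rho(v)p_i=\delta_{v,s(i)}\,p_i=vp_i$ for all $i$, and so $\rho(v)=v$.

For an edge $e$, put $\tau\coloneqq(\id\otimes\sigma_H)(\sigma_G\otimes\id)$, and let $i=gh$ have source $r(e)$.
Using \eqref{eq:lift} first for $\varphi$ and then for $\psi$, we get
\[
\psi\varphi(e)\,t_i=\psi(\varphi(e)u_g)\,w_h
=\sum_{g'f}\sigma_G[g'f,eg]\,\psi(u_{g'})\psi(f)w_h
=\sum_{g'h'e'}\tau[g'h'e',egh]\,\psi(u_{g'})w_{h'}e'.
\]
Multiplying on the left by $z^{-1}$ gives the first equality in
\[
\rho(e)\,p_i=\sum_{g'h'e'}\tau[g'h'e',egh]\,p_{g'h'}\,e'=e\,p_i,
\]
and the second is the associator relation \eqref{eq:alignE}, evaluated at $egh$ and read in $L_\K(E)$.
If $s(i)\neq r(e)$, then $\rho(e)p_i=\rho(e)r(e)p_i=0=ep_i$.
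Hence $\rho(e)=e$.
It follows that
\[
\rho(e^*)=\rho(e^*)\sum_{e'}e'(e')^*=\sum_{e'}\rho(e^*e')(e')^*=r(e)e^*=e^*,
\]
which proves the claim.

The same argument, with the two graphs interchanged and \eqref{eq:alignF} in place of \eqref{eq:alignE}, shows that $\varphi\psi$ is an inner automorphism of $L_\K(F)$.
So $\varphi$ is both injective and surjective.
Its inverse is $b\mapsto z^{-1}\psi(b)z$, and $K_0^\gr(\varphi^{-1})=R_*^{-1}=x^{-m}S_*$.
\end{proof}

\begin{remark}
The factor $x^{-m}$, which is left implicit in \cite{BDHR}, is forced by the identity $S_*R_*=x^m$.
For example, let $E=F$ be one vertex with two loops, and take $G^1=E^0$, $H^1=E^1$ and $m=1$, with identity maps as the four isomorphisms.
Then $R=(1)$ is unital while $S=(2)$ is not, so no unital homomorphism induces $S_*$ itself.
\end{remark}

\begin{remark}
Either one of the two associator relations suffices for Theorem \ref{thm:main}, if one is willing to use the Graded Uniqueness Theorem \cite[Theorem 2.2.15]{AAS}.
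That theorem states that a graded homomorphism out of a Leavitt path algebra is injective if it annihilates no vertex.
Suppose that only \eqref{eq:alignE} holds.
The proof above still shows that $\psi\varphi$ is an automorphism, so $\psi$ is surjective.
As $SR=B^m$ has no zero row, every $v\in F^0$ is the source of some $h\in H^1$, and then $w_h^\dagger\psi(v)w_h=r(h)\neq0$.
Thus $\psi$ is bijective, and hence so is $\varphi$.
If only \eqref{eq:alignF} holds, interchange $\varphi$ and $\psi$.
\end{remark}

\end{document}
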